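\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ga}{\Gamma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\begin{document}
\title{Reflection of Linear Subspaces and Shafikov's Theorem on
Equivalence of Domains in $\CC^n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shafikov: a bounded domain in $\CC^n$
with simply connected real-analytic boundary and a bounded domain with
connected real-algebraic boundary are related by a proper holomorphic
correspondence exactly when their boundaries are locally CR-equivalent. No
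multiple valued map is continued along the boundary. We continue a
single-valued meromorphic family of linear subspaces, using linear algebra and
the implicit function theorem, and then obtain the correspondence from one
equation.
\end{abstract}

\section{Definitions and Main Result.}

Let $D$ and $D'$ be domains in $\CC^n$. A {\it proper holomorphic
correspondence} between them is a non-empty complex-analytic subset $A$ of
$D\times D'$, of pure dimension $n$, whose projections $\pi:A\to D$ and
$\pi':A\to D'$ are both proper. We call a smooth real-analytic hypersurface
{\it real-algebraic} if it is the zero set of a real polynomial $P(z,\bar z)$
or, more generally, a connected component of this set. We do not ask that $P$
be irreducible or that $dP\ne0$ on the hypersurface.

Our purpose is to give a simpler proof of the main theorem of \cite{s}.

\begin{theorem}[Shafikov]\label{main}
Let $D,D'\subset\CC^n$, $n>1$, be bounded domains with smooth connected
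boundaries $\Ga$ and $\Ga'$. Assume that $\Ga$ is real-analytic and simply
connected, and that $\Ga'$ is real-algebraic. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $p\in\Ga$ and $p'\in\Ga'$ there is a germ of a
biholomorphic map $f:(\CC^n,p)\to(\CC^n,p')$ which takes the germ of $\Ga$ to
the germ of $\Ga'$.
\item[(ii)] There is a proper holomorphic correspondence between $D$ and $D'$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (i)$\Rightarrow$(ii), which
goes back to Pinchuk \cite{p} when $D$ is strictly pseudoconvex and $D'$ is a
ball. In \cite{s} the germ $f$ is continued along $\Ga$ as a correspondence.
This requires removing singularities of analytic sets, avoiding exceptional
sets in projective space, controlling the number of branches, distinguishing
three kinds of points at the edge of the region already reached, and proving a
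monodromy theorem for correspondences. Hill and Shafikov \cite{hs} gave another
proof of the continuation, valid in any codimension, by iterating along Segre
sets. There too a new correspondence is constructed at each step.

We avoid these constructions by continuing a different object. Write
$P=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$, and let $\nu(z)\in\CC^N$ be the
vector of the monomials $z^\alpha$ that occur. Then
\begin{equation}\label{form}
P(z,\bar w)=\langle\nu(z),\nu(w)\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Hermitian form, possibly degenerate,
with matrix $(c_{\alpha\beta})$. This form and the Segre varieties of $\Ga$
define an orthogonal complement $V\mapsto V^\perp$ for germs of meromorphic
families of subspaces of $\CC^N$. The main point is Theorem~\ref{local}: a germ
with $V^{\perp\perp}=V$ extends, by an explicit formula, to a neighborhood which
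does not depend on the germ. Ordinary monodromy then extends it along all of
$\Ga$. We apply this to the double complement $V$ of the line spanned by
$\nu\circ f$, and obtain the correspondence from the equation
$\nu(z')\in V(z)$.

For example, $f=(z_1,\sqrt{z_2})$ takes a piece of the unit sphere to
$\{|z_1'|^2+|z_2'|^4=1\}$. Here $\nu(z')=(1,z_1',z_2'^2)$, the family $V$ is
the single-valued line $\CC\cdot(1,z_1,z_2)$, and the equation reads
$z_1'=z_1$, $z_2'^2=z_2$.

Several ingredients are borrowed. Chains of Segre varieties, including chains
which retrace themselves, come from the work of Baouendi, Ebenfelt and
Rothschild \cite{ber1}, \cite{ber2} and of Zaitsev \cite{z1}. The result closest
to Theorem~\ref{local} is due to Mir and Zaitsev \cite{mz}, who use such chains
to parametrize meromorphically, and so to extend, germs of maps into spheres.
Double reflection of analytic sets appears in \cite{z2} and \cite{ps}, and our
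double complement is a linear version of it. For (\ref{form}) see \cite{da},
and for the invariance of Segre varieties viewed as orthogonality see
\cite{gn}. Step 2 of Section 5 plays the role of Pinchuk's lemma on meromorphic
maps into spheres (see the discussion in \cite{sv}), and Hartogs' theorem is
applied as in \cite{s}. No continuation result from these works is used below.

The implication (ii)$\Rightarrow$(i) is deduced in \cite{s} from the continuity
theorem of Berteloot and Sukhov \cite{bs} and from regularity theorems for CR
maps. We derive it from classical properties of the Bergman kernel. The method
is that of Bell \cite{be} and of Bedford and Bell \cite{bb}, and we claim no
novelty for it.

Section 2 fixes notation. Reflection of subspaces is introduced in Section 3 and
used for their continuation in Section 4. The two implications of
Theorem~\ref{main} are proved in Sections 5 and 6.

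\section{Background Material.}

{\it Segre varieties.} Let $q\in\Ga$, and let $\rho(z,\bar z)$ be a
real-analytic defining function of $\Ga$ near $q$. Choose coordinates
$z=(x,y)\in\CC^{n-1}\times\CC$ with $q=0$ and $\rho_y(0)\ne0$. For $w$ in a
small polydisc $W$ about $q$, put $Q_w=\{z\in W:\rho(z,\bar w)=0\}$. The
implicit function theorem gives a function $\theta$, holomorphic in
$(x,\bar w)$, such that for $z=(x,y)$ and $w$ in $W$,
\begin{equation}
z\in Q_w\iff z=\sigma(x,w):=(x,\theta(x,\bar w)).
\end{equation}
Since $\rho$ is a real defining function,
\begin{equation}\label{sym}
z\in Q_w\iff w\in Q_z,\qquad\quad w\in Q_w\iff w\in\Ga .
\end{equation}
Thus $\cQ=\{(z,w)\in W\times W:z\in Q_w\}$ is a manifold with local coordinates
$(x,w)$. It is symmetric in $z$ and $w$, and its two projections to $W$ are
open. We use the standard complexification principle: if $a\in\Ga\cap W$, and a
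function holomorphic in $(z,\bar w)$ near $(a,a)$ vanishes for $z=w\in\Ga$,
then it vanishes on $\cQ$ near $(a,a)$.

\begin{lemma}\label{move}
Let $c:(\CC^k,0)\to(\CC^n,q)$ be a non-constant holomorphic germ. Then
$\theta(x,\overline{c(t)})$ is not independent of $t$.
\end{lemma}

\noindent{\it Proof.} Otherwise $Q_{c(t)}=Q_q\ni q$ for small $t$. By
(\ref{sym}), $c(t)\in Q_q=Q_{c(t)}$, and so $c(t)\in\Ga$. But a compact
real-analytic subset of $\CC^n$ contains no germ of a complex curve
\cite{df2}. $\square$

\bigskip

{\it Meromorphic families of subspaces.} Let $\cK_z$ be the field of germs of
meromorphic functions at $z$, let $\cS_z$ be the set of $\cK_z$-linear
subspaces of $\cK_z^N$, and let $\cS$ be the disjoint union of the $\cS_z$.
Finitely many meromorphic vector functions on a domain $O$ span a subspace
$V_z\in\cS_z$ at each $z\in O$. We take the sets $\{V_z:z\in O\}$ as a base of
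the topology of $\cS$. This makes $\cS$ a sheaf of sets. In particular each
$\cS_z$ is discrete, and a (continuous) section over a compact set extends to a
neighborhood of that set. Ranks are determined by minors, so the identity
theorem takes the following form.
\begin{itemize}
\item[(I)] If $V$ and $\tilde V$ are sections of $\cS$ over a connected set, and
$V_z\subset\tilde V_z$ at one of its points, then this holds at all of its
points.
\end{itemize}

{\it Analytic sets.} We use the following textbook facts (see \cite{c}).
\begin{itemize}
\item[(A1)] A compact analytic subset of an open set in $\CC^n$ is finite.
\item[(A2)] An analytic set of pure dimension $n$ in $O\times O'$, with
$O'\subset\CC^n$ open and with proper projection to the domain $O\subset\CC^n$,
is a finite branched covering of $O$. Off the branch locus it is locally the
union of the graphs of holomorphic {\it branches} $f^1,\dots,f^m$, and
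symmetric holomorphic expressions in the branches extend holomorphically to
$O$.
\item[(A3)] A holomorphic map with discrete fibers from an analytic set of pure
dimension $n$ to $\CC^n$ is open.
\item[(A4)] If $E$ is a nowhere dense analytic subset of an analytic set $A$,
then each point of $A$ is the center of a holomorphic disc in $A$ which meets
$E$ at most at the center.
\end{itemize}

\section{Reflection along Segre Varieties.}

Let $(z,w)\in\cQ$. We call $g\in\cK_z^N$ and $h\in\cK_w^N$ {\it orthogonal} if
$\langle g(\zeta),h(\eta)\rangle=0$ for all $(\zeta,\eta)\in\cQ$ near $(z,w)$,
away from the poles. The poles are nowhere dense in $\cQ$, because its
projections are open. This relation is symmetric, and it is not affected by
multiplying $g$ or $h$ by a non-zero scalar germ.

\begin{definition}
Let $(z,w)\in\cQ$ and $V\in\cS_z$. The reflection of $V$ to $w$ is the subspace
$R_wV\in\cS_w$ of all $h\in\cK_w^N$ which are orthogonal to every $g\in V$.
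When $z=w\in\Ga$, we write $V^\perp$ for $R_zV$.
\end{definition}

Two defining functions differ by a non-vanishing factor, so $V^\perp$ does not
depend on the choices made in Section 2. As for any symmetric relation, $\perp$
reverses inclusions, and
\begin{equation}\label{galois}
V\subset V^{\perp\perp},\qquad V^{\perp\perp\perp}=V^\perp .
\end{equation}

\begin{lemma}\label{cont}
The map $(V,w)\mapsto R_wV\in\cS$ is continuous on the subset of $\cS\times W$
where it is defined.
\end{lemma}

\noindent{\it Proof.} Let $z_0=\sigma(x_0,w_0)$. Clearing denominators, we may
suppose that $V\in\cS_{z_0}$ is spanned by vector functions $g_1,\dots,g_r$
holomorphic near $z_0$. Let $V_z$ be their span at a nearby point $z$. Choose
balls $X\ni x_0$ and $O\ni w_0$ so small that the $g_i\circ\sigma$ are defined
on $X\times O$. The pairs close to $(V,w_0)$ are of the form $(V_{z_1},w_1)$,
with $z_1=\sigma(x_1,w_1)$ and $(x_1,w_1)\in X\times O$.

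If $h$ is holomorphic near $w_1$, then $\langle h(w),g_i(\sigma(x,w))\rangle$ is
holomorphic in $(\bar x,w)$. If it vanishes for $x$ near $x_1$, it therefore
vanishes for all $x\in X$. Hence $R_{w_1}V_{z_1}$ is the space of solutions
$h\in\cK_{w_1}^N$ of the linear system
\begin{equation}
\langle h,\,g_i(\sigma(x,\cdot))\rangle=0,\qquad x\in X,\quad i=1,\dots,r.
\end{equation}
The coefficients of this system are the components of
$\overline{g_i(\sigma(x,\cdot))}$. They are holomorphic on $O$ and do not
depend on $(x_1,w_1)$. Take a basis of solutions over the field of meromorphic
functions on $O$. It remains a basis of solutions over each extension field
$\cK_{w_1}$. So $R_{w_1}V_{z_1}$ is the value at $w_1$ of one fixed section of
$\cS$ over $O$. $\square$

\section{Local Extension.}

\begin{theorem}[Local extension]\label{local}
Every $q\in\Ga$ has a neighborhood $U$ in $\CC^n$ with the following property.
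If $a\in\Ga\cap U$ and $V\in\cS_a$ satisfies $V^{\perp\perp}=V$, then there is
a section $\tilde V$ of $\cS$ over $U$ with $\tilde V_a=V$.
\end{theorem}

\noindent{\it Proof.} We first join all points near $q$ to one fixed point $b$
by chains of two Segre varieties. Choose a ball $X\subset\CC^{n-1}$ about $0$
and a neighborhood $U\subset W\cap(X\times\CC)$ of $q$ such that $\sigma(t,z)$
and
$$
\tau(s,t,z):=\sigma(s,\sigma(t,z))=\bigl(s,\theta(s,\overline{\sigma(t,z)})\bigr)
$$
lie in $W$ for $s,t\in X$ and $z\in U$. The last component of $\tau$ is
holomorphic in $(s,\bar t,z)$. By Lemma~\ref{move} with $c(t)=\sigma(t,q)$, its
differential in $\bar t$ is non-zero at some point $(s_0,t_0,q)$. Put
$b=\tau(s_0,t_0,q)$. After $U$ is shrunk, the implicit function theorem gives a
continuous map $t:U\to X$ with $\tau(s_0,t(z),z)=b$. Thus
$\mu(z):=\sigma(t(z),z)$ depends continuously on $z\in U$ and lies in
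$Q_z\cap Q_b$.

Given $a$ and $V$, reflect $V$ along the chain $a,\mu(a),b,\mu(z),z$:
\begin{equation}
\tilde V_z=R_z\,R_{\mu(z)}\,R_b\,R_{\mu(a)}V,\qquad z\in U.
\end{equation}
By Lemma~\ref{cont} this is a section of $\cS$ over $U$. To compute
$\tilde V_a$, consider the map
$$
X\times X\to\cS_a,\qquad
(s,t)\mapsto R_a\,R_{\sigma(t,a)}\,R_{\tau(s,t,a)}\,R_{\sigma(t,a)}V .
$$
It is continuous, $X\times X$ is connected, and $\cS_a$ is discrete. So it is
constant. Its value at $(s_0,t(a))$ is $\tilde V_a$. When $s$ and $t$ both
equal the $x$-coordinate of $a$, all points of the chain equal $a$, because
$a\in Q_a$. The value there is $V^{\perp\perp\perp\perp}=V$. $\square$

\begin{corollary}\label{global}
Let $p\in\Ga$, and let $V_p\in\cS_p$ satisfy
$V_p=V_p^{\perp\perp}\subset V_p^\perp$. Then $V_p$ extends to a section $V$ of
$\cS$ over a neighborhood of $\Ga$, and $V_q\subset V_q^\perp$ for all
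$q\in\Ga$.
\end{corollary}

\noindent{\it Proof.} Let $\mathcal R$ be the set of elements of $\cS$ over
$\Ga$ which equal their double complement. Take $U$ as in Theorem~\ref{local},
with $\Ga\cap U$ connected. Each element of $\mathcal R$ over $\Ga\cap U$ lies
on a section over $\Ga\cap U$. By Lemma~\ref{cont}, $\perp$ takes such sections
to sections. So by (I) this section stays in $\mathcal R$, and two such
sections are equal or disjoint. Hence $\mathcal R\to\Ga$ is a covering. Since
$\Ga$ is simply connected, there is a section over $\Ga$ through $V_p$, and it
extends to a neighborhood of $\Ga$. The inclusion $V_q\subset V_q^\perp$
follows from (I). $\square$

\section{Proof of Theorem \ref{main}: (i) implies (ii).}

Fix a bounded open set $U'\supset\Ga'$ such that
$\overline{U'}\cap\{P=0\}=\Ga'$.

\smallskip

{\it Step 1. The equation of the correspondence.} Let $L\in\cS_p$ be the line
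spanned by $\nu\circ f$. Complexifying the identity $P(f,\bar f)=0$ on $\Ga$
and using (\ref{form}), we get $L\subset L^\perp$. Put $V_p=L^{\perp\perp}$. By
(\ref{galois}),
$$
L\subset V_p=V_p^{\perp\perp}\subset L^\perp=V_p^\perp .
$$
So Corollary~\ref{global} extends $V_p$ to a section $V$ over a neighborhood
$U$ of $\Ga$.

Near any point of $U$ choose a holomorphic basis $g_1,\dots,g_r$ of $V$, and let
$\omega$ be $g_1\wedge\dots\wedge g_r$ divided by the greatest common divisor
of its components. Then $\omega$ is determined by $V$ up to a non-vanishing
holomorphic factor. Therefore the equation
\begin{equation}\label{eq}
\omega(z)\wedge\nu(z')=0
\end{equation}
defines an analytic subset of $U\times\CC^n$. Since $L\subset V_p$, this set
contains the graph of $f$ near $p$. Let $A$ be an irreducible component which
contains that graph.

Let $q\in\Ga$, and near $q$ let $Z=\{g_1\wedge\dots\wedge g_r=0\}$. For
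$z\notin Z$, equation (\ref{eq}) says that $\nu(z')$ is a linear combination of
the $g_i(z)$. The inclusion $V_q\subset V_q^\perp$ thus gives, for $z$ and $w$
near $q$,
\begin{equation}\label{inv}
P(z',\bar w')=0\quad\mbox{if}\quad (z,z'),(w,w')\in A,\quad z\in Q_w,\quad
z,w\notin Z.
\end{equation}
Apply this with $q=p$ and $z=w=a\in\Ga\setminus Z$. The part of the fiber of
$A$ over $a$ which lies in $U'$ is a closed subset of $\Ga'$, so it is finite
by (A1). It contains $f(a)$, and hence $\dim A=n$. Since $A$ is irreducible and
contains the graph of a biholomorphic map, both of its projections are locally
biholomorphic on a dense open subset of $A$.

\smallskip

{\it Step 2. If $(q,q')\in A$ and $q\in\Ga$, then $P(q',\bar q')=0$.} Near
$(q,q')$ the set $\pi^{-1}(Z\cup Q_q)$ is nowhere dense in $A$. By (A4) there
is a holomorphic disc $(\alpha(t),\beta(t))$ in $A$, centered at $(q,q')$, with
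$\alpha(t)\notin Z\cup Q_q$ for $t\ne0$. The function
$\rho(\alpha(t),\overline{\alpha(s)})$ is holomorphic in $(t,\bar s)$. It
vanishes at the origin and, by (\ref{sym}), at no other point of the two axes.
A holomorphic function of two variables has no isolated zeros, so it has zeros
$(t_j,s_j)\to0$ with $t_js_j\ne0$. By (\ref{inv}),
$P(\beta(t_j),\overline{\beta(s_j)})=0$. Now let $j\to\infty$.

\smallskip

{\it Step 3. Extension over $D$.} By Step 2, $A$ does not meet the compact set
$\Ga\times\partial U'$. Shrink $U$ to a connected neighborhood of $\Ga$ such
that $A$ does not meet $U\times\partial U'$. Then $A\cap(U\times U')$ projects
properly to $U$. Let $f^1,\dots,f^m$ be its branches. The expression
$$
\Phi(z,z',\xi)=\prod_{j=1}^m\ \sum_{k=1}^n\xi_k\bigl(z'_k-f^j_k(z)\bigr)
$$
is a polynomial in $(z',\xi)$ with coefficients holomorphic on $U$, and
$A\cap(U\times U')$ is the set where $\Phi(z,z',\cdot)\equiv0$. By Hartogs'
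theorem the coefficients extend to $\Omega=D\cup U$. The same condition then
defines an analytic subset of $\Omega\times\CC^n$. Its projection to $\Omega$
is proper with finite fibers, because $\Phi$ is a monic polynomial in $z_k'$
when $\xi$ is the $k$-th coordinate vector.

Let $A^*$ be the irreducible component of this set which contains the graph of
$f$ near $p$. It has dimension $n$, and as in Step 1 its projections are
locally biholomorphic on a dense open subset. By Step 2 and the choice of $U'$,
\begin{equation}\label{bdry}
A^*\cap(\Ga\times\CC^n)\subset\Ga\times\Ga' .
\end{equation}
We show that $F=A^*\cap(D\times\CC^n)$ is the required correspondence.

\smallskip

{\it Step 4. The fibers of $\pi':F\to\CC^n$ are discrete.} Suppose not. Then
$A^*$ contains $C\times\{q'\}$, where $C$ is an irreducible analytic subset of
$\Omega$, of positive dimension, which meets $D$. Since $C$ is connected and
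not compact, it contains a point $q\in\Ga$, and $q'\in\Ga'$ by (\ref{bdry}).
Take a non-constant holomorphic disc $c(t)$ in $C$ centered at $q$, and an
irreducible component $A_0$ of the germ of $A^*$ at $(q,q')$ which contains the
disc $(c(t),q')$. Let $\rho'$ be a real-analytic defining function of $\Ga'$ at
$q'$, and put
$$
H(z,\bar w')=\prod_j\rho'(f^j(z),\bar w'),
$$
where the product is now over the branches of $A_0$. By (A2), $H$ is
holomorphic in $(z,\bar w')$ for $(z,w')$ near $(q,q')$. We claim that, near
this point and for small $x$,
\begin{equation}\label{H}
H(\sigma(x,w),\bar w')=0\quad\mbox{for}\quad(w,w')\in A_0 .
\end{equation}
Indeed, near a point $a\in\Ga$ off the branch locus, $f^1$ maps $\Ga$ to $\Ga'$
by (\ref{bdry}). By complexification, $\rho'(f^1(z),\overline{f^1(w)})=0$ on
$\cQ$ near $(a,a)$. Such points $a$ accumulate at $q$. So (\ref{H}) holds on
open subsets of $\CC^{n-1}\times A_0$ arbitrarily close to the base point. As
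this germ is irreducible, (\ref{H}) holds identically.

In particular $H(\sigma(x,c(t)),\bar q')=0$. By Lemma~\ref{move} the points
$\sigma(x,c(t))$ cover an open set, so $H(\cdot,\bar q')\equiv0$. Then $\pi'$
maps an open subset of $A^*$ into the hypersurface
$\{\rho'(\cdot,\bar q')=0\}$. This is impossible, since $\pi'$ is locally
biholomorphic on a dense subset of $A^*$.

\smallskip

{\it Step 5. Properness.} By Step 4 and (A3), the set $G=\pi'(F)$ is open. The
set $A^*\cap(\overline D\times\CC^n)$ is compact, so $G$ is bounded, and
$\overline G\subset G\cup\Ga'$ by (\ref{bdry}). As $\Ga'$ is connected, its
complement consists of $D'$ and one unbounded component $E$, with
$\partial E=\Ga'$. The bounded set $G\cap E$ is open and closed in $E$, hence
empty. Being open, $G$ also misses $\overline E$. Thus $F\subset D\times D'$.

The projection $F\to D$ is proper by Step 3. If $K\subset D'$ is compact, then
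by (\ref{bdry}) the set $F\cap(D\times K)$ equals the compact set
$A^*\cap(\overline D\times K)$. So $F\to D'$ is proper as well. $\square$

\section{Proof of Theorem \ref{main}: (ii) implies (i).}

Let $A\subset D\times D'$ be a proper holomorphic correspondence. Both of its
projections are finite branched coverings. Let $f^1,\dots,f^m$ be its branches
over $D$, and let $u_j\not\equiv0$ be their Jacobian determinants. Put
$$
Th=\sum_{j=1}^m u_j\cdot(h\circ f^j).
$$
A change of variables shows that $\sum|u_j|\in L^2(D)$, that
$T:L^2(D')\to L^2(D)$ is bounded, and that its adjoint is the analogous
operator for the inverse correspondence. Both operators preserve holomorphic
functions, since proper analytic subsets are removable for holomorphic $L^2$
functions. Hence $T$ commutes with the Bergman projections.

\begin{lemma}\label{bell}
If $D$ is pseudoconvex, then $Th\in C^\infty(\overline D)$ for every
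holomorphic polynomial $h$.
\end{lemma}

\noindent{\it Proof.} Let $\delta$ and $\delta'$ be the distances to $\Ga$ and
$\Ga'$. We use three classical facts (see also \cite{cs}).
\begin{itemize}
\item[(a)] There is a continuous plurisubharmonic function $\psi$ on $D$ with
$-C\delta^\varepsilon\le\psi<0$ for some $\varepsilon>0$ \cite{df1}.
\item[(b)] For each $s$, $h$ is the Bergman projection in $D'$ of a function
$\phi$ with $|\phi|\le C\delta'^s$ \cite{be}.
\item[(c)] A bounded pseudoconvex domain with real-analytic boundary satisfies
condition R \cite{k}, \cite{df2}. Equivalently \cite{bbo}, for each $\alpha$
there are $C$ and $k$ such that its Bergman kernel satisfies
$|\partial_z^\alpha K_D(z,w)|\le C\delta(w)^{-k}$ on $D\times D$.
\end{itemize}
The function $z'\mapsto\max\{\psi(z):(z,z')\in A\}$ is negative and
plurisubharmonic on $D'$. By the Hopf lemma and (a),
$\delta'(z')\le C\delta(z)^\varepsilon$ on $A$. With $\phi$ as in (b) we get
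$$
Th(z)=\int_DK_D(z,w)\,T\phi(w)\,dv(w),\qquad
|T\phi|\le C\delta^{\varepsilon s}\sum|u_j| .
$$
Taking $s\ge k/\varepsilon$, we see from (c) that $\partial^\alpha Th$ is
bounded. $\square$

\bigskip

If $D$ is pseudoconvex, we work near a strictly pseudoconvex point of $\Ga$,
such as a point farthest from the origin. In this case call a holomorphic
function on the side of $D$ {\it regular} if it is smooth up to $\Ga$. If $D$ is
not pseudoconvex, we work near a point where the Levi form has a negative
eigenvalue, and {\it regular} means extending holomorphically across $\Ga$. By
Levi's theorem, all functions holomorphic on $D$ extend to a fixed ball about
such a point. In both cases $Th$ is regular for every polynomial $h$.

It remains to recover one branch from these sums. Choose a linear function
$\ell$ which separates the points of one unbranched fiber. Put
$\lambda_j=\ell\circ f^j$ and $s_k=T(\ell^k)=\sum_ju_j\lambda_j^k$. Factoring
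through the Vandermonde matrix $(\lambda_j^k)$ gives
\begin{equation}\label{hankel}
\det\bigl(\lambda s_{i+k}-s_{i+k+1}\bigr)_{0\le i,k<m}
=\Delta\prod_j(\lambda-\lambda_j),\qquad
\Delta=\prod_ju_j\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\end{equation}
This polynomial in $\lambda$ has regular coefficients. Its leading coefficient
$\Delta$ and its discriminant are not identically zero on $D$. By boundary
uniqueness, both are non-zero at some point $p$ of the chosen piece of $\Ga$.
Near $p$ the roots $\lambda_j$ are therefore distinct and regular, and we label
the branches by them. Solving the Vandermonde systems
$$
\sum_j\lambda_j^k\,u_j\,(h\circ f^j)=T(\ell^kh),\qquad 0\le k<m,
$$
for $h=1,z_1',\dots,z_n'$, we find that $u_j$ and $u_jf^j$ are regular near
$p$. Also $u_j(p)\ne0$, because $\Delta(p)\ne0$. So $f^1$ is regular near $p$
and has non-zero Jacobian. It maps $\Ga$ to $\Ga'$, since $A$ is proper.

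If $D$ is not pseudoconvex, this is (i). Otherwise $f^1$ restricts near $p$ to
a smooth CR diffeomorphism between real-analytic hypersurfaces, of which the
first, and hence the second, is strictly pseudoconvex. By the reflection
principle of Pinchuk \cite{p} and Lewy \cite{l}, such a map is locally the
restriction of a biholomorphic map. $\square$

\end{document}
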